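\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\begin{center}
\textbf{\Large The generalized addition property in differential form:}

\smallskip
\textbf{\Large the sharp order, and the solvability of trilinear dispersion equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract}

A product of $J$ shifted Riemann theta functions of $g$ variables, with shifts adding up to zero, is a sum of $J^g$ factorized terms. We prove that, for every Riemann matrix, the factors depending on the main argument can be chosen among the $J$-linear Hirota derivatives of the same theta function of order at most $gJ$. This order is needed exactly for products of elliptic curves. For large $J$ the least order is $\mu J+\mathrm{const}$, where $\mu$ is the largest multiplicity of the theta divisor. The sharp bound $gJ$ is also proved for multisoliton functions. We then determine, in every genus, when the trilinear dispersion equations of the Calogero-Bogoyavlenskij-Schiff equation and of its modification are solvable. They single out hyperelliptic Jacobians and all Jacobians, respectively.

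\medskip
Running title: Addition property in differential form

\section{INTRODUCTION}

Addition formulas turn the search for soliton and quasiperiodic waves into algebra. The Kadomtsev-Petviashvili (KP) equation shows how. In terms of $L=\ln\tau$, and after a scaling, it is the case $\eta=1$ of
\begin{equation}
L_{xxxx}+6L_{xx}^2+3\eta L_{yy}+4L_{xs}=d, \label{kp}
\end{equation}
where $s$ is the time and $d$ is a constant. The case $\eta=0$ is the Korteweg-de Vries (KdV) equation. Hirota's operators \cite{Hi}, which differentiate $\tau(z+w)\tau(z-w)$ at $w=0$, bring (\ref{kp}) to the form
\[
(D_x^4+3\eta D_y^2+4D_xD_s-2d)\,\tau\circ\tau=0 .
\]
Take for $\tau$ the Riemann theta function
\[
\theta(z)=\theta(z|B)=\sum_{n\in\mathbb Z^g}\exp[i\pi(2\langle z,n\rangle+\langle n,Bn\rangle)],
\]
with $z$ linear in $x,y,s$. Then $\theta(z+w)\theta(z-w)$ is a sum of $2^g$ products $W(w)Z(z)$, and (\ref{kp}) becomes a system of $2^g$ algebraic dispersion equations \cite{Du}.

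Some multidimensional equations require three or more factors \cite{GRH,YTSF}. For this reason Zagrodzi\'nski \cite{Za} factorized the product of $J$ shifted theta functions, and its soliton limit, into $J^g$ terms. He applied the case $J=3$ to the Calogero-Bogoyavlenskij-Schiff (CBS) equation. Two questions remain after that work.

The first concerns the formula itself. Its functions $Z$ are theta functions with the different matrix $JB$. The Weierstrass formula
\[
\sigma(z+w)\sigma(z-w)=\sigma^2(z)\sigma^2(w)[\wp(w)-\wp(z)]
\]
says more, since its right side contains only $\sigma$ and two of its derivatives. How many derivatives are needed to close the $J$-fold formula in this way?

This is a quantitative form of the basis problem for Abelian functions. Explicit answers are known for hyperelliptic curves and $J=2$ \cite{BEL}, and for curves of low genus \cite{EEO}. England and Athorne \cite{EA} used multilinear Hirota operators to produce infinitely many candidates for a basis, and found bases in genus three. Cho and Nakayashiki \cite{CN} described the structure of Abelian functions under differentiation when the theta divisor is smooth, which excludes all Jacobians of genus $g\ge4$. For $J=2$ and arbitrary $B$, the sharp order $2g$ follows from theorems of Ein and Lazarsfeld \cite{EL} and of Hacon \cite{Ha}. We know of no corresponding result for $J\ge3$.

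The second question is for which $B$ the overdetermined CBS dispersion equations have a solution. For the bilinear KP equation this was Novikov's conjecture, proved by Shiota \cite{Sh}. For the CBS equation, one- and two-phase waves have been constructed directly \cite{FH}, and algebraic curves give solutions through the KdV and KP hierarchies. The issue is whether there are others.

This note answers both questions. The main new ingredient for the first is Lemma 2 of Appendix 1: at a general point, a second-order theta function vanishes to order at most $g$. This is half of the bound valid at all points.

\section{THE\ GENERALIZED\ ADDITION\ PROPERTY\ IN\ DIFFERENTIAL\ FORM}

Let $\tau\ne0$ be entire on $\mathbb C^g$ and let $J\ge2$. Put
\[
K_J=\Big\{u=(u_1,\dots,u_J)\in(\mathbb C^g)^J:\ \sum_k u_k=0\Big\},\qquad
S_J(z,u)=\prod_{k=1}^J\tau(z+u_k).
\]
A \emph{$J$-linear Hirota derivative of order at most $N$} is a function
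\[
H(z)=P(\partial_u)S_J(z,u)|_{u=0},
\]
where $P$ is a differential operator on $K_J$ with constant coefficients and of order at most $N$. Expanding $\ln S_J$ shows that $H/\tau^J$ is a polynomial in $L_{pq},L_{pqr},\dots$, with at most $N$ differentiations in each monomial.

Suppose that $S_J=\sum_aW_a(u)Z_a(z)$ is a finite sum. We may take both families linearly independent, and we denote their spans by $\mathcal W_J$ and $\mathcal Z_J$. Let $N_J(\tau)$ be the least $N$ for which the Hirota derivatives of order at most $N$ span $\mathcal Z_J$.

The map $\lambda\mapsto\lambda(S_J(\cdot,u))$ identifies the dual of $\mathcal Z_J$ with $\mathcal W_J$. A functional annihilates the Hirota derivatives of order at most $N$ exactly when its image vanishes at $u=0$ to order greater than $N$. Therefore
\begin{equation}
N_J(\tau)=\max\{\operatorname{ord}_0W:\ 0\ne W\in\mathcal W_J\}. \label{dual}
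\end{equation}
Three consequences will be used.

(i) If $\tau$ has a zero $z_0$ of multiplicity $\mu$, then $N_J\ge\mu J$. Indeed, take $W=S_J(z_0,\cdot)$.

(ii) $N_J$ is unchanged by invertible affine substitutions, and by multiplying $\tau$ by the exponential of a quadratic polynomial.

(iii) $N_J$ is additive for products $\tau'(z')\tau''(z'')$ in separate variables. In this case $\mathcal W_J=\mathcal W_J'\otimes\mathcal W_J''$. Choose bases of the two factors whose lowest homogeneous terms are linearly independent. Their products have the same property.

For $\tau=\theta$ write $X=\mathbb C^g/(\mathbb Z^g+B\mathbb Z^g)$ and $\Theta=\{\theta=0\}\subset X$. The pair $(X,\Theta)$ is a product of pairs with irreducible theta divisors. We call $B$ \emph{indecomposable} if $\Theta$ itself is irreducible. Products of elliptic curves are always understood with the product polarization.

Let $V_J=H^0(X,\mathcal O(J\Theta))$. This is the space of entire functions with the same quasiperiodicity as $\theta^J$, and its dimension is $J^g$. Since $S_J(\cdot,u)\in V_J$, comparison of Fourier coefficients gives the formula of \cite{Za}:
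\begin{align}
S_J(z,u)&=\sum_{\varepsilon\in\{0,\dots,J-1\}^g}W_\varepsilon(u)\;
e^{2\pi i\langle z,\varepsilon\rangle}\theta(Jz+B\varepsilon|JB),\label{add}\\
W_\varepsilon(u)&=\sum_{n_1+\dots+n_J=\varepsilon}\exp\Big[i\pi\sum_k\big(2\langle u_k,n_k\rangle+\langle n_k,Bn_k\rangle\big)\Big].\nonumber
\end{align}
Two tuples $(n_k)$ define the same exponential on $K_J$ only if they differ by $(m,\dots,m)$, and then their sums agree modulo $J$. The $W_\varepsilon$ thus have disjoint nonempty spectra and are linearly independent. Hence $\mathcal Z_J=V_J$.

\medskip
{\large Theorem 1.}

Let $B$ be any Riemann matrix, let $\mu$ be the largest multiplicity of a point of $\Theta$, and let $J\ge2$. There are $J$-linear Hirota derivatives $H_a$ of $\theta$, of order at most $gJ$, such that
\begin{equation}
\theta(z+u_1)\cdots\theta(z+u_J)=\sum_{a=1}^{J^g}\widetilde W_a(u)H_a(z),\qquad u\in K_J, \label{main}
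\end{equation}
where the $\widetilde W_a$ are linear combinations of the $W_\varepsilon$. More precisely, $N_J=N_J(\theta)$ has the following properties.

(a) $\mu J\le N_J\le gJ$. The equality $N_J=gJ$ holds if and only if $(X,\Theta)$ is a product of elliptic curves.

(b) For $J\ge g+1$ the sequence $N_J-\mu J$ does not increase. Hence $N_J=\mu J+c$ for all large $J$, with an integer $c$ satisfying $0\le c\le(g+1)(g-\mu)$.

\medskip
The proof is given in Appendix 1.

In practical terms, the finite matrix $(\partial^\alpha W_\varepsilon(0))$, $|\alpha|\le gJ$, always has rank $J^g$. Inverting any nonsingular maximal submatrix converts (\ref{add}) into (\ref{main}). The functions $H_a/\theta^J$ then form a basis of the Abelian functions with poles of order at most $J$ on $\Theta$. By (b), bounds on $\mu$, such as the recent ones in \cite{KMPS}, control the growth of the required order.

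The soliton counterpart of $\theta$ is
\[
E(z)=\sum_{n\in\{0,1\}^g}c_ne^{2\pi i\langle z,n\rangle},\qquad c_n=e^{i\pi\langle n,\tilde Bn\rangle},
\]
where $\tilde B$ is any complex symmetric matrix. Ranks can drop in a limit, so this case needs its own argument.

\medskip
{\large Theorem 2.}

For $\tau=E$ and every $J\ge2$, we have $\dim\mathcal Z_J=J^g$ and $N_J(E)\le gJ$. Equality holds if and only if all the interaction coefficients $a_{pq}=\exp(2\pi i\tilde B_{pq})$, $p\ne q$, are equal to $1$.

\medskip
\emph{Proof.} The space $\mathcal W_J$ is spanned by
\[
A_m(u)=\sum_{n_1+\dots+n_J=m}\ \prod_kc_{n_k}e^{2\pi i\langle u_k,n_k\rangle},\qquad m\in\{0,\dots,J\}^g,
\]
where $n_k\in\{0,1\}^g$. Let $e_p$ be the coordinate vectors. If $m_p=J$, every $n_k$ has $p$-th coordinate $1$. The identity $c_{n+e_p}=c_n\exp[i\pi(2\langle n,\tilde Be_p\rangle+\tilde B_{pp})]$ then shows that $A_m$ is proportional to $A_{m-Je_p}$. The $A_\varepsilon$ with $\varepsilon\in\{0,\dots,J-1\}^g$ have disjoint nonempty spectra, so they form a basis.

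Let $t_1,\dots,t_J$ be scalar variables with zero sum, and put $x_k=e^{2\pi it_k}$. Let $\mathcal M$ be the span of the functions $y_I=\prod_{k\in I}(x_k-1)$, $I\subset\{1,\dots,J\}$. Since $\sum_{I\ne\emptyset}y_I=\prod_kx_k-1=0$, we may omit $I=\{J\}$.

The lowest terms of the remaining $y_I$ are multiples of $\prod_{k\in I}t_k$, and they are linearly independent on the hyperplane $\sum t_k=0$. Indeed, a polynomial of degree at most one in each variable and divisible by $\sum t_k$ is a constant multiple of $\sum t_k$.

Now $\mathcal W_J\subset\mathcal M^{\otimes g}$, with one factor for each coordinate of the shifts. So (\ref{dual}) gives $N_J\le gJ$, with equality exactly when
\[
\Pi=\prod_{p=1}^g\prod_{k=1}^J\big(e^{2\pi i\langle u_k,e_p\rangle}-1\big)
\]
belongs to $\mathcal W_J$.

Suppose it does. Then the part of $\Pi$ with $\sum n_k\equiv\varepsilon\pmod J$ is a multiple of $A_\varepsilon$. For $J\ge3$ take $\varepsilon=(1,\dots,1)$ and $e'=\varepsilon-e_p-e_q$, and compare the tuples $(e_p+e_q,0,e',0,\dots)$ and $(e_p,e_q,e',0,\dots)$. For $J=2$ take $\varepsilon=e_p+e_q$, and compare $(e_p+e_q,0)$ and $(e_p,e_q)$. In either case the two coefficients in $\Pi$ are equal and nonzero, while their ratio in $A_\varepsilon$ is $a_{pq}$. Thus $a_{pq}=1$.

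Conversely, if all $a_{pq}=1$, then $E$ is a product of $g$ one-soliton factors. It has a zero of multiplicity $g$, and (i) applies. \rule{5pt}{5pt}

\section{PARTICULAR\ CASES}

For $g=1$ we obtain $N_J=J$. This corresponds to the classical basis $1,\wp,\dots,\wp^{(J-2)}$.

Let $g=2$ and let $B$ be indecomposable, so that $\Theta$ is smooth. Then
\begin{equation}
N_2=2,\qquad N_J=J+1\quad(J\ge3). \label{g2}
\end{equation}
The upper bounds follow from Lemmas 1, 3 and 4 of Appendix 1. For the lower bound when $J\ge3$, take $z_0\in\Theta$ with $z_0\ne-z_0$ in $X$. The function $S_J(z_0,u)-(-1)^JS_J(-z_0,u)$ vanishes to order at least $J+1$. It is nonzero because $V_J$ separates points.

Suppose next that $(X,\Theta)$ is not a product of elliptic curves. Lemmas 1 and 3 give $N_2\le2g-2$, $N_3\le3g-2$ and $N_4\le4g-2$. By Koizumi's theorem \cite{Ko}, products of elements of $V_2$ and $V_J$ span $V_{J+2}$ when $J\ge3$. Since $K_J\times K_2\subset K_{J+2}$, this gives $N_{J+2}\le N_J+N_2$. Hence
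\[
N_J\le(g-1)J+1\quad(J\text{ odd}),\qquad N_J\le(g-1)J+2\quad(J\text{ even}).
\]
By (\ref{g2}) and (iii), the bound for odd $J$ is attained for every $g\ge2$, by the product of a genus two Jacobian and $g-2$ elliptic curves.

For $J=3$ put $j=\exp(2\pi i/3)$ and $u=(w+v,\ jw+j^2v,\ j^2w+jv)$. Differentiation in $w$ and $v$ gives the trilinear operators $T$ and $T^*$ of \cite{GRH}. So every theta function of third order is obtained from $\theta\circ\theta\circ\theta$ by a polynomial in $T,T^*$ of degree at most $3g$.

\section{AN\ EXAMPLE\ OF\ APPLICATION}

The CBS equation ($\eta=0$) and its modification ($\eta=1$) \cite{GRH,YTSF} are
\[
\Phi_{xt}+\tfrac14\Phi_{xxxy}+\Phi_x\Phi_{xy}+\tfrac12\Phi_{xx}\Phi_y+\tfrac{\eta}{4}\partial_x^{-1}\Phi_{yyy}=0 .
\]
With $\Phi=2L_x$ and an integration constant $C$ they become
\begin{equation}
L_{xxxxy}+8L_{xx}L_{xxy}+4L_{xy}L_{xxx}+\eta L_{yyy}+4L_{xxt}=C. \label{cbs}
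\end{equation}
We take $L=\ln\theta$. From now on the subscripts $x,y,t,s$ denote derivatives along constant vectors $\kappa,\nu,\omega,\sigma\in\mathbb C^g$, and equations are required to hold for all $z$.

Expansion of $\ln S_3$ shows that, after division by $\theta^3$, the trilinear operators give
\begin{align*}
T_aT_bT_c&\mapsto3L_{abc},\\
T_x^4T_y^*&\mapsto3L_{xxxxy}+36L_{xy}L_{xxx},\\
T_x^3T_yT_x^*&\mapsto3L_{xxxxy}+9L_{xy}L_{xxx}+27L_{xx}L_{xxy}.
\end{align*}
By (\ref{add}), equation (\ref{cbs}) is therefore equivalent to the $3^g$ dispersion equations
\begin{equation}
\big(T_x^4T_y^*+8T_x^3T_yT_x^*+9\eta T_y^3+36T_x^2T_t-27C\big)W_\varepsilon\big|_{w=v=0}=0. \label{disp}
\end{equation}
The system printed in \cite{Za} contains only the first of the two fifth-order operators. Both are needed to reproduce the nonlinear terms of (\ref{cbs}).

\medskip
{\large Theorem 3.}

Let $B$ be indecomposable and $g\ge2$. Consider vectors $\kappa\ne0$ and $\nu\ne0$.

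(a) For $\eta=0,1$ and given $\kappa,\nu$, the system (\ref{disp}) has a solution $(\omega,C)$ if and only if (\ref{kp}) holds for some $(\sigma,d)$. In that case $C=0$ and $\omega$ is unique.

(b) For $\eta=1$, such $\kappa,\nu$ exist if and only if $(X,\Theta)$ is the Jacobian of a smooth curve.

(c) For $\eta=0$, the system is solvable if and only if $(X,\Theta)$ is the Jacobian of a hyperelliptic curve and $\kappa$ is tangent to the Abel image of the curve at a Weierstrass point. Then $\nu$ is arbitrary and $\omega$ depends linearly on it.

\medskip
The proof, which uses Shiota's theorem, is given in Appendix 2.

Block diagonal matrices give no further solutions $\Phi$ depending on $y$. Blocks with zero component of $\kappa$ do not enter $\Phi$. Suppose that two indecomposable blocks, with theta functions $\theta'$ and $\theta''$, have nonzero components of $\kappa$. Differentiate (\ref{cbs}) once in each block and take the leading poles. This gives
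\[
2\theta'_x\theta''_y+\theta'_y\theta''_x=\theta'_x\theta''_y+2\theta'_y\theta''_x=0\quad\text{on }\Theta'\times\Theta'',
\]
so both components of $\nu$ vanish.

In conclusion, the generalized addition property always closes on derivatives of order at most $gJ$, and its dispersion equations in this example are solved by algebraic curves only.

\section{APPENDIX 1}

\textbf{The proof of Theorem 1.}

Standard facts on abelian varieties and on multiplier ideals are taken from \cite{BL} and \cite[Ch.~9]{La}. The first lemma restates known results.

\medskip
\textbf{Lemma 1.} $N_2=2g$ for a product of elliptic curves, and $N_2\le2g-2$ otherwise.

\emph{Proof.} The product $\theta(z+w)\theta(z-w)$ is symmetric in $z,w$ and even in each of them. So $\mathcal W_2=V_2$, all elements of $V_2$ are even, and $N_2$ is even. For $g=1$ we have $N_2=2$. By (ii) and (iii) it remains to show that $\operatorname{mult}_0D<2g$ for $D\in|2\Theta|$, when $\Theta$ is irreducible and $g\ge2$.

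If $D$ is reduced, the pair $(X,\frac12D)$ is log terminal \cite{Ha}, which gives the inequality. Otherwise $D\ge2D_1$ for a prime divisor $D_1$. The class $\Theta-D_1$ is nef, so on an abelian variety it is represented by an effective divisor $D_2$. Then $D_1+D_2$ is a translate of $\Theta$. Thus $D_2=0$ and $D=2D_1$. An irreducible theta divisor with $g\ge2$ has multiplicity less than $g$ everywhere \cite{EL}. \rule{5pt}{5pt}

\medskip
\textbf{Lemma 2.} There is a dense Zariski open set $X_0\subset X$ such that no nonzero element of $V_2$ vanishes to order greater than $g$ at a point of $X_0$.

\emph{Proof.} We combine a parity argument with differentiation of a family of singular divisors in its parameter. The latter device is familiar from \cite{EKL}.

The set of pairs $([f],a)\in\mathbb PV_2\times X$ with $\operatorname{ord}_af\ge g+1$ is closed. Suppose that it projects onto $X$. Then there are a smooth irreducible variety $U$, an algebraic family $0\ne s_t\in V_2$ $(t\in U)$, and a dominant map $t\mapsto a_t\in X$, such that $\operatorname{ord}_{a_t}s_t\ge g+1$.

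Let $D_t$ be the divisor of $s_t$ and let $\mathcal I_t$ be the multiplier ideal of $\frac g{g+1}D_t$. We also regard $\mathcal I_t$ as a periodic ideal sheaf on $\mathbb C^g$. It has the following properties.

\begin{itemize}
\item It contains $s_t$, since $g/(g+1)<1$.
\item It vanishes at $a_t$, where $\frac g{g+1}D_t$ has multiplicity at least $g$.
\item It is invariant under $z\mapsto-z$, since $s_t$ is even.
\item $H^i(X,\mathcal I_t\otimes\mathcal L)=0$ for $i>0$ and every line bundle $\mathcal L$ numerically equivalent to $2\Theta$. This is Nadel's vanishing theorem.
\end{itemize}

Take a log resolution $\pi:\widetilde X\to X\times U$ of the total divisor of the family. Let $R_l$ be the components of its preimage and of the exceptional locus. After shrinking $U$, the varieties $\widetilde X$ and $R_l$ are smooth over $U$, and each fibre is a log resolution of $D_t$. There are then integers $r_l\ge0$, independent of $t$, with this property: a function lies in $\mathcal I_t$ exactly when its pullback to the fibre $\widetilde X_t$ vanishes to order at least $r_l$ along each $R_l\cap\widetilde X_t$.

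Shrinking $U$ again, we may assume that the spaces
\[
M_t=\{f\in V_2:\ f\in\mathcal I_t\}
\]
form a subbundle of $U\times V_2$.

\emph{Step 1: if $f\in M_t$, then $\partial f/\partial z_p\in\mathcal I_t$ for all $p$.} Fix $t$. For $w\in\mathbb C^g$ consider the space of $h\in V_2$ with $h(\cdot+w)\in\mathcal I_t$. It is isomorphic to $H^0(\mathcal I_t\otimes\mathcal L)$ for a translate $\mathcal L$ of $\mathcal O(2\Theta)$. By Nadel's theorem its dimension is an Euler characteristic, so it does not depend on $w$. The space is defined by linear equations holomorphic in $w$. These spaces therefore form a holomorphic vector bundle.

Extend $f$ to a local section $h_w$ of this bundle, with $h_0=f$. Differentiating $h_w(z+w)\in\mathcal I_t$ at $w=0$ gives
\[
\frac{\partial f}{\partial z_p}+\frac{\partial h_w}{\partial w_p}\Big|_{w=0}\in\mathcal I_t .
\]
The first term is odd. The second belongs to $V_2$ and is even. Since $\mathcal I_t$ is symmetric, it contains each term separately.

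\emph{Step 2: $M_t$ does not depend on $t$.} Let $f_t$ be a local holomorphic section of the bundle $(M_t)$, and let a dot denote a partial derivative in local coordinates on $U$. Near a point of $R_l$ choose coordinates $(\zeta_1,\dots,\zeta_g,t)$ with $R_l=\{\zeta_1=0\}$, and write $\pi$ as $z=z(\zeta,t)$. The function $f_t(z(\zeta,t))$ is divisible by $\zeta_1^{r_l}$. So is its derivative at fixed $\zeta$,
\[
\dot f_t(z(\zeta,t))+\sum_p\dot z_p(\zeta,t)\,\frac{\partial f_t}{\partial z_p}(z(\zeta,t)).
\]
By Step 1 the sum over $p$ is divisible by $\zeta_1^{r_l}$, hence so is the first term. Thus $\dot f_t\in M_t$. A subbundle of a trivial bundle over a connected base that is stable under differentiation is constant.

Now fix $t_0$. Then $s_{t_0}\in M_t$ for all $t$, so $s_{t_0}$ vanishes at every point $a_t$. These points are dense in $X$, which is a contradiction. \rule{5pt}{5pt}

\medskip
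To pass from $J$ to $J+1$ factors, define for $h\in V_J$
\[
[f,h]_\alpha(z)=\partial_w^\alpha\{f(z+Jw)h(z-w)\}\big|_{w=0}.
\]
The $w$-dependent parts of the quasiperiodicity factors cancel. So $f\mapsto[f,h]_\alpha$ is a differential operator from $\mathcal O(\Theta)$ to $\mathcal O((J+1)\Theta)$.

The map $(w,u)\mapsto(Jw,u_1-w,\dots,u_J-w)$ identifies $\mathbb C^g\times K_J$ with $K_{J+1}$. In these coordinates
\begin{equation}
S_{J+1}=\theta(z+Jw)\,S_J(z-w,u). \label{split}
\end{equation}
If $h$ is a Hirota derivative of order at most $N$, then $[\theta,h]_\alpha$ is therefore one of order at most $N+|\alpha|$. Consequently $N_{J+1}\le N_J+k$ whenever the brackets $[\theta,h]_\alpha$ with $h\in V_J$ and $|\alpha|\le k$ span $V_{J+1}$.

\medskip
\textbf{Lemma 3.} $N_{J+1}\le N_J+g$ for $J\ge2$.

\emph{Proof.} Suppose that a functional $\lambda\ne0$ on $V_{J+1}$ annihilates all brackets with $|\alpha|\le g$. By (\ref{split}), the nonzero function $W(u)=\lambda(S_{J+1}(\cdot,u))$ on $K_{J+1}$ vanishes to order greater than $g$ along the whole subspace $u_1=0$.

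Write
\[
u=(v-a,\,-v-a,\,u_3,\dots,u_{J+1}),\qquad 2a=u_3+\dots+u_{J+1}.
\]
Since $J\ge2$, a general choice of $u_3,\dots,u_{J+1}$ gives $a\in X_0$ and makes $W$ a nonzero function of $v$. The functional $\lambda$ is a finite combination of point evaluations. Hence this function is a combination of products $\theta(z-a+v)\theta(z-a-v)$, and it lies in $V_2$. It vanishes to order greater than $g$ at $v=a$, contrary to Lemma 2. \rule{5pt}{5pt}

\medskip
\textbf{Lemma 4.} $N_{J+1}\le N_J+\mu$ for $J\ge g+1$.

For smooth $\Theta$ this follows from \cite{CN}. In general we use a Koszul complex, as in the method of Castelnuovo and Mumford.

\emph{Proof.} Let $\mathcal D$ be the vector bundle of differential operators of order at most $\mu$ from $\mathcal O(\Theta)$ to $\mathcal O$. The tangent bundle of $X$ is trivial, so $\mathcal D$ has a filtration with all quotients equal to $\mathcal O(-\Theta)$.

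By the definition of $\mu$, the map $\mathcal D\to\mathcal O$, $P\mapsto P\theta$, is surjective. Its Koszul complex
\[
\dots\to\Lambda^3\mathcal D\to\Lambda^2\mathcal D\to\mathcal D\to\mathcal O\to0
\]
is thus exact. Tensor it with $\mathcal L=\mathcal O((J+1)\Theta)$. The bundle $\Lambda^{i+1}\mathcal D\otimes\mathcal L$ is filtered by copies of $\mathcal O((J-i)\Theta)$. Its $H^i$ vanishes for $1\le i\le g$ because $J-i\ge1$, and for $i>g$ by dimension. It follows that $H^0(\mathcal D\otimes\mathcal L)\to V_{J+1}$ is surjective.

An operator of order $k$ in $H^0(\mathcal D\otimes\mathcal L)$ has principal part $\sum_{|\alpha|=k}h_\alpha\partial^\alpha$ with $h_\alpha\in V_J$. The operator $[\,\cdot\,,h]_\alpha$ has principal part $J^{|\alpha|}h\,\partial^\alpha$. By induction on $k$, the operators $[\,\cdot\,,h]_\alpha$ with $|\alpha|\le\mu$ span $H^0(\mathcal D\otimes\mathcal L)$. Their values on $\theta$ therefore span $V_{J+1}$. \rule{5pt}{5pt}

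\medskip
We can now finish the proof. By (i) and Lemma 3,
\[
\mu J\le N_J\le N_2+(J-2)g .
\]
By Lemma 1 the right side is at most $gJ$, and it is smaller unless $(X,\Theta)$ is a product of elliptic curves. For such a product $\mu=g$. This proves (a). Choosing a basis $H_a$ of $V_J$ among the Hirota derivatives of order at most $gJ$ gives (\ref{main}).

By Lemma 4 the nonnegative integers $N_J-\mu J$, $J\ge g+1$, do not increase. By (a) the first of them is at most $(g+1)(g-\mu)$. This proves (b). \rule{5pt}{5pt}

\section{APPENDIX 2}

\textbf{The proof of Theorem 3.}

We use the following known facts.

\begin{itemize}
\item An irreducible $\Theta$ is normal \cite{EL}.
\item The map $a\mapsto\partial_a\theta|_\Theta$ is an isomorphism $\mathbb C^g\to H^0(\Theta,\mathcal O(\Theta))$.
\item If $B$ is indecomposable and the KP equation (\ref{kp}) holds with $\kappa\ne0$ and any $\nu$, then $(X,\Theta)$ is a Jacobian \cite{Sh}. Taking $\nu=0$ covers the KdV case.
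\item On a Jacobian, the KP equation holds for suitable $\nu,\sigma,d$ when $\kappa$ is tangent to the Abel image of the curve. At a Weierstrass point of a hyperelliptic curve one may take $\nu=0$ \cite{Kr1,Du}.
\end{itemize}

The condition $\rho=0$ below is the pole equation by which Krichever characterized Jacobians \cite{Kr2}. The study of the components of $\theta=\theta_x=0$ follows the method of Arbarello and De Concini \cite{AD}.

\medskip
\emph{Step 1: polar parts.} Write (\ref{kp}) as $F+4L_{xs}=d$ and (\ref{cbs}) as $G+4L_{xxt}=C$. The left sides are Abelian functions. They are constant exactly when they have no pole along the dense subset $\Theta^\circ=\{\theta_x\ne0\}$ of $\Theta$. The second is odd in $z$, so necessarily $C=0$.

Near $z_0\in\Theta^\circ$ the function $\theta(z_0+\kappa x+\nu y)$ has a simple zero $x=q(y)$. Let a dot now denote $d/dy$. Put $\xi=x-q$, $p=\dot q$ and
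\[
L_x=\xi^{-1}+b_0+b_1\xi+b_2\xi^2+\cdots .
\]
In terms of derivatives of $\theta$ at the zero,
\[
p=-\frac{\theta_y}{\theta_x},\quad b_0=\frac{\theta_{xx}}{2\theta_x},\quad
b_1=\frac{\theta_{xxx}}{3\theta_x}-b_0^2,\quad
8b_2=\frac{\theta_{xxxx}}{\theta_x}-\frac{2\theta_{xx}\theta_{xxx}}{\theta_x^2}+\frac{\theta_{xx}^3}{\theta_x^3}.
\]
The dot acts on these expressions as $\partial_y+p\,\partial_x$. Substitution gives
\begin{align*}
F&=-(12b_1+3\eta p^2)\xi^{-2}-3\rho\,\xi^{-1}+O(1),& L_{xs}&=-(\theta_s/\theta_x)\xi^{-2}+O(1),\\
G&=\gamma\,\xi^{-3}-3p\rho\,\xi^{-2}-\dot\rho\,\xi^{-1}+O(1),& L_{xxt}&=2(\theta_t/\theta_x)\xi^{-3}+O(1),
\end{align*}
where $\rho=8b_2+\eta\dot p$ and $\gamma=8\dot b_0-24pb_1-2\eta p^3$. With $R=\theta_{xx}^2-\eta\theta_y^2$ we find, on $\Theta$,
\begin{align}
\theta_x^3\rho&=\theta_{xx}R-2\theta_x(\theta_{xx}\theta_{xxx}-\eta\theta_y\theta_{xy})+\theta_x^2(\theta_{xxxx}-\eta\theta_{yy}),\label{rho}\\
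\tfrac12\theta_x^3\gamma&=-\theta_yR+2\theta_x(\theta_y\theta_{xxx}-\theta_{xx}\theta_{xy})+2\theta_x^2\theta_{xxy}.\label{gam}
\end{align}

Since $\nu\ne0$ and $\Theta$ is irreducible, $p\rho=0$ implies $\rho=0$. Therefore
\begin{align*}
(\ref{kp})&\iff\rho=0\ \text{ and }\ 4\theta_s=3R/\theta_x-4\theta_{xxx},\\
(\ref{cbs})&\iff\rho=0\ \text{ and }\ 8\theta_t=-\gamma\theta_x .
\end{align*}
The right sides of the last equations in these two lines are the restrictions of $\theta^2F/\theta_x$ and $-\theta^3G/\theta_x^2$. They are thus meromorphic sections of $\mathcal O(\Theta)$ on $\Theta$.

It follows that $\sigma$ exists exactly when $\rho=0$ and $R/\theta_x$ is holomorphic on $\Theta$. Likewise $\omega$ exists exactly when $\rho=0$ and $\gamma\theta_x$ is holomorphic on $\Theta$, and it is then unique.

By normality it suffices to check holomorphy at a general point of each component $Y$ of $\Theta\cap\{\theta_x=0\}$, and $\Theta$ is smooth there. Let $\operatorname{ord}$ denote the order along $Y$ on $\Theta$, and put $m=\operatorname{ord}\theta_x\ge1$. Locally $\theta_x=\alpha h^m+\beta\theta$, where $\alpha$ is a unit and $h$ defines $Y$ in $\Theta$. Differentiating this identity gives two cases.

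\begin{itemize}
\item[(A)] $\kappa$ is not tangent to $Y$ at a general point. Then $\operatorname{ord}\theta_{xx}=m-1$.
\item[(B)] $\kappa$ is tangent to $Y$. Then the ideal $(\theta,\theta_x)$ is locally stable under $\partial_x$, so $\theta_{xx}$ and $\theta_{xxx}$ have order at least $m$.
\end{itemize}

\emph{Step 2: (\ref{cbs}) implies (\ref{kp}).} We must show that $\operatorname{ord}R\ge m$. By (\ref{rho}) and (\ref{gam}), both $\theta_{xx}R$ and $\theta_yR$ vanish on $Y$. Hence $R^2$ vanishes on $Y$, which settles the case $m=1$.

If $m\ge2$, then $\operatorname{ord}\theta_{xx}^2\ge2m-2\ge m$. This is enough for $\eta=0$. For $\eta=1$ put $b=\operatorname{ord}\theta_y$. The left side of (\ref{gam}) has order at least $2m$. Solving (\ref{gam}) for $\theta_y^3$ gives
\[
3b\ge\min(b+m,\,2m-1).
\]
Either alternative implies $2b\ge m$, as required.

\medskip
\emph{Step 3: (\ref{kp}) implies (\ref{cbs}).} By Shiota's theorem, $X$ is the Jacobian of a curve $\Gamma$. Smooth points of $\Theta$ correspond to effective divisors $\Delta$ of degree $g-1$ with $h^0(\Delta)=1$. The Gauss map $z\mapsto[d\theta(z)]$ sends $\Delta$ to the unique canonical divisor containing it, so its fibres are finite. Each $Y$ therefore dominates the hyperplane $\kappa^\perp\subset|K_\Gamma|$. In particular, $\theta_y$ can vanish on $Y$ only if $\nu$ is proportional to $\kappa$.

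In case (B), both $\theta_{xx}$ and $R$ vanish on $Y$. If $\eta=1$, then $\theta_y$ vanishes there as well, so it is a constant multiple of $\theta_x$. For either value of $\eta$, every term on the right of (\ref{gam}) then has order at least $2m$. Thus $\gamma\theta_x$ has no pole along $Y$.

In case (A), take a general $z_0\in Y$. The function $\theta$ is not identically zero on the line $z_0+\mathbb C\kappa$, since otherwise this line would lie in $Y$. Choose affine coordinates $(x,z')$ centred at $z_0$ with $\partial_x=\partial_\kappa$. Choose a small $r>0$ such that $\theta\ne0$ for $|x|=r$ and small $z'$.

For general $z'$ the zeros of $\theta$ in $|x|<r$ are simple. Since $\rho=0$, the polar parts of $G$ at these zeros are $\gamma\xi^{-3}$. Hence
\[
\Psi(x,z')=\int_r^x(x-x')\,G(x',z')\,dx'
\]
does not depend on the path. By continuity this holds for all small $z'$, so $\Psi$ is holomorphic off $\Theta$.

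From $\Psi_{xx}=G$ we get $\Psi=\gamma/(2\xi)+O(1)$ along $\Theta^\circ$. Thus $\theta\Psi$ is holomorphic outside a set of codimension two, and it extends by Hartogs' theorem. Its restriction to $\Theta$ is $\gamma\theta_x/2$. This completes the proof of (a).

\medskip
\emph{Step 4: the matrices.} Part (b) follows from (a) and the quoted facts on the KP equation. If the curve supplies $\nu=0$, we replace $(\nu,\sigma)$ by $(\kappa,\sigma-\frac34\kappa)$. The sufficiency in (c) also follows from (a) and the quoted facts. The linearity of $\omega$ in $\nu$ follows from its uniqueness.

For the necessity in (c), let $\eta=0$. We first show that some component $Y$ is of type (A). For $g=2$ this is clear, since each $Y$ is a point. For $g\ge3$ choose independent linear forms $\ell_1,\dots,\ell_{g-2}$ vanishing on $\kappa$, and put $\Omega=\bigwedge_k(i\,d\ell_k\wedge d\bar\ell_k)$. This form restricts to zero on every component of type (B). But the cycle $\theta=\theta_x=0$ has class $[\Theta]^2$, and $\int_X[\Theta]^2\wedge\Omega>0$. So a component of type (A) exists.

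On this component $R=\theta_{xx}^2$ vanishes, so $m\ge2$. The Gauss map is therefore ramified along $Y$. On the other hand, it is a local isomorphism at any $\Delta$ whose canonical divisor is reduced, because the points of nearby canonical divisors vary holomorphically and provide a local inverse. Hence the general member of $\kappa^\perp$ is not reduced.

By Bertini's theorem, the fixed part of $\kappa^\perp$ then contains $2P$ for some point $P$. Thus $h^0(K_\Gamma-2P)\ge g-1$, and the Riemann-Roch theorem gives $h^0(2P)\ge2$. So $\Gamma$ is hyperelliptic and $P$ is a Weierstrass point. Finally, $\kappa^\perp$ consists of the differentials vanishing at $P$, which means that $\kappa$ is tangent to the Abel image at $P$. \rule{5pt}{5pt}

\end{document}
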